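\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\square$\smallskip}

\begin{document}
\title{Sketching Coverage Functions Below the Square Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well a coverage function on $n$ items can be sketched from value queries. An \emph{$\alpha$-sketch} of $v$ is a function $\tilde v$, described by $poly(n)$ bits, that satisfies $v(S)/\alpha\le \tilde v(S)\le v(S)$ on all bundles $S$.

Badanidiyuru et al.\ [SODA'12] proved that coverage functions have $(1+\epsilon)$-sketches, but their construction needs access to the underlying set system, which may be exponentially large. With value queries, the best known ratio has been the $\tilde O(\sqrt n)$ that Goemans et al.\ [SODA'09] obtained for all monotone submodular functions, and that is optimal for that class.

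We give a polynomial time algorithm that finds an $\tilde O(n^{3/10})$-sketch of any coverage function from value queries. For general submodular functions, sketches this accurate do not even exist. We also show that a polynomial loss is necessary: under the Dense versus Random conjecture for hypergraphs, no polynomial time algorithm finds an $n^{1/6-\epsilon}$-sketch, even if evaluating the sketch may take unlimited time.
\end{abstract}

\section{Introduction}

A valuation $v:2^N\rightarrow\mathbb R_+$ on $n$ items is an object of exponential size, and it is usually accessed through \emph{value queries}: we name a bundle $S$ and learn $v(S)$. In the sketching problem we make polynomially many queries, and must then write down a short summary from which the value of every bundle can be estimated to within a factor of $\alpha$.

Goemans et al.\ \cite{GHIM09} achieved $\alpha=\tilde O(\sqrt n)$ for monotone submodular functions. Cohavi and Dobzinski \cite{CD14} reached the same ratio with a combinatorial algorithm that makes $\tilde O(n^{3/2})$ queries. There are two obstacles to doing better in this class. Polynomially many value queries cannot give a ratio of $o(\sqrt{n/\log n})$ \cite{GHIM09,SF11}. Moreover, some matroid rank functions have no $n^{1/3-\epsilon}$-sketch at all \cite{BH11}.

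The situation is less clear for \emph{coverage functions}. Here each item is a subset of a weighted universe, and the value of a bundle is the weight of the union. The universe is often exponentially large. Examples include the influence of a seed set in the independent cascade model \cite{KKT03}, the expected maximum $\mathbb E[\max_{i\in S}\xi_i]$ of correlated nonnegative random variables, and the square root of an additive valuation. Badanidiyuru et al.\ \cite{BDFK+12} showed that every coverage function has a $(1+\epsilon)$-sketch, obtained by sampling points of the universe (see \cite{CGK+26} for lower bounds on the size of such sketches). A value oracle does not offer these samples. Chakrabarty and Huang \cite{CH15} recover a coverage function exactly from value queries, but their query count grows with the size of the universe. For arbitrary universes, we know of no earlier algorithm that improves on the exponent $\frac12$.

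We prove that the exponent can be improved, even below $\frac13$, and we give evidence that efficient algorithms cannot bring it down to zero.

\begin{theorem}\label{thm-main}
Consider coverage functions on $n$ items, over universes of any size, that are given by a value oracle.
\begin{itemize}
\item A randomized polynomial time algorithm finds an $\tilde O(n^{3/10})$-sketch with probability at least $1-\frac1n$. It makes $\tilde O(n^3)$ value queries. The sketch has size $\tilde O(n^2)$ and can be evaluated in polynomial time.
\item Assume the Dense versus Random conjecture for hypergraphs (Conjecture \ref{conj}). Then for every constant $\epsilon>0$, no randomized polynomial time algorithm finds an $n^{1/6-\epsilon}$-sketch with probability $\frac23$. This holds with no restriction on the time needed to evaluate the sketch.
\end{itemize}
\end{theorem}

The first part is unconditional, and the sketch is correct on all bundles simultaneously. The second part is proved in the appendix. The two exponents do not match, and we do not claim that either one is optimal. We also leave open whether polynomially many queries give a subpolynomial ratio when computation is unlimited.

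\subsection*{An Overview of the Construction}

As in \cite{CD14}, the sketch is a collection of lower bounds on $v$, and it answers with the largest one. The new source of information is that value queries to a coverage function reveal the weights of pairwise intersections. Moreover, they reveal these weights after all points covered by a bundle of our choice have been deleted. In this overview we ignore logarithmic factors.

Suppose that every item has weight about $1$, also after the deletions below, and that the bundle $R$ consists of $k$ disjoint sets. Let $V$ be the answer of the sketch on $R$, so that we wish to bound $k/V$. First delete the points covered by $k/10$ random items. Most of $R$ survives, and each remaining point lies in at most $r\approx n/k$ items.

For any set of items $C$, we can store a lower bound that is at least $|R\cap C|^2/|C|$. Applying this to the level sets of a vector $w$ gives $\sum_{j\in R}w_j\le\sqrt V\|w\|_2$. In other words, a bundle that is badly underestimated has little correlation with every vector that the algorithm examines. We examine the vector $w_i$ of the intersection weights of item $i$ with all items, for which $\|w_i\|_2^2\le r$. The second moment method then gives $V\ge k/\sqrt{Vr}$, and so $k/V\le n^{1/3}$. (Disjoint sets need none of this, but the same inequalities will hold when the sets of $R$ overlap heavily.)

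To go further we shorten the vectors $w_i$. From item $i$ alone we delete the points covered by a second random bundle, which is sampled in proportion to $w_i$. This removes the points in which $i$ appears with many of its usual companions. If it also removes most of the weight of $R$, then these companions identify the items of $R$, and this gives a third lower bound on $v(R)$. Balancing the two outcomes reduces the squared length from $r$ to $rV/k$, which yields $k/V\le n^{1/4}$.

In general, only a $1/\lambda$ fraction of each item is private to it, for some $\lambda$. The two arguments then give ratios of $(n/\lambda)^{1/3}$ and $(n\lambda^2)^{1/4}$. Overlap helps the first and hurts the second, and the smaller of the two is at most $n^{3/10}$.

Searching for a hidden set in the neighborhood of one of its members is a familiar step in algorithms for agnostically learning disjunctions \cite{ABS10} and for minimum $k$-union \cite{CDM17}. Those algorithms see individual points of the universe, which ours cannot do.

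\section{Preliminaries}

A valuation $v$ is a \emph{coverage function} if there are a finite universe $\Omega$, weights $\mu:\Omega\rightarrow\mathbb R_+$ and sets $X_i\subseteq\Omega$ such that $v(S)=\mu(X(S))$, where $X(S)=\bigcup_{i\in S}X_i$. We may assume that $\Omega=X(N)$. For a point $x\in\Omega$, let $A_x=\{i: x\in X_i\}$. We write $v(i\mid T)=v(T+i)-v(T)$. For a vector $w$ we write $w(S)=\sum_{j\in S}w_j$, where undefined coordinates count as $0$. The identity
\begin{equation}\label{eq-pairs}
\mu\big((X_i\cap X_j)\setminus X(T)\big)=v(i\mid T)-v(i\mid T+j)
\end{equation}
lets us compute its left hand side with four value queries.

We assume that $n$ is large, and logarithms are in base $2$. Let $L=\lceil100\log n\rceil$ and $\delta=n^{-50}$. Let $\mathcal G$ be the set of powers of two in $[n^{-10},1]$, so that $|\mathcal G|\le L$. We write $a\lesssim b$ if $a\le L^{c}\cdot b$ for an absolute constant $c$.

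A valuation is \emph{flat} if it has at most $n$ items and $\frac12<v(\{i\})\le1$ for each of them. The following reduction is a variant of the one in \cite{BDFK+12,CD14}.

\begin{lemma}\label{lemma-flat}
With $n$ value queries we can partition the items of positive value into classes, on each of which $v$ is flat after scaling. Given an $\alpha$-sketch for each class, we obtain an $O(\alpha\log n)$-sketch of $v$.
\end{lemma}
\begin{proof}
The classes are $N_a=\{i:2^{a-1}<v(\{i\})\le2^a\}$. On a bundle $S$ we return the largest estimate of any $S\cap N_a$, which is at most $v(S)$. Let $s=\max_{i\in S}v(\{i\})$. The items of $S$ with value at most $\frac s{2n}$ are together worth at most $\frac{v(S)}2$. The other items belong to $O(\log n)$ classes, so by subadditivity $v(S\cap N_a)=\Omega(v(S)/\log n)$ for some $a$.
\end{proof}

\begin{definition}
A point is \emph{private} to the item $i$ in the bundle $R$ if $i$ is the only item of $R$ that covers it. The private points of $i$ have weight $v(i\mid R-i)$. Let $m(R)=\min_{i\in R}v(i\mid R-i)$. A nonempty bundle $R$ is \emph{irredundant} if $|R|\cdot m(R)\ge\frac1L$.
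\end{definition}

\begin{claim}\label{claim-core}
If $v$ is flat, then every nonempty bundle $S$ contains an irredundant bundle $R$ with $|R|\cdot m(R)\ge\frac{v(S)}{1+\ln n}$.
\end{claim}
\begin{proof}
We use the standard peeling argument. Starting from $S$, repeatedly remove an item of smallest marginal value, and let $R_k$ be the bundle when $k$ items remain. Then $v(S)=\sum_km(R_k)\le(1+\ln n)\max_k k\cdot m(R_k)$. The maximizing $R_k$ is irredundant because $v(S)>\frac12$.
\end{proof}

\section{The Construction}

In this section $v$ is a flat coverage function. In particular, $\mu(\Omega)\le n$. The algorithm uses two subroutines.

The first is $TRIM(C,u)$, where $C\subseteq N$ and $u\in\mathcal G$. It looks for a bundle $T\subseteq C$ of small value that covers nearly all the points lying in many items of $C$. One attempt works as follows. Give each $i\in C$ the rate $p_i=u$, and put it in $T$ independently with probability $u$. Then, while some $i\in C\setminus T$ has $p_i\cdot v(i\mid T)<u$, add $i$ to $T$ with probability $\frac{p_i}{1-p_i}$, and double $p_i$ in either case. Note that an item whose rate reaches $1$ is in $T$. The subroutine makes at most $L$ attempts, and returns the first $T$ with $v(T)\le Lu|C|$.

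The second is $SCAN(w)$, where $w$ is a vector with entries in $[0,1]$ that is indexed by items. For every $\tau,u\in\mathcal G$, it sets $C=\{j:w_j\ge\tau\}$, computes $T=TRIM(C,u)$, and stores the \emph{bundle record} $(C\setminus T,u)$.

\subsubsection*{The Sketching Algorithm}

For every $u\in\mathcal G$, compute $T=TRIM(N,u)$ and let $Y_i=X_i\setminus X(T)$. Then, for every $M\in\mathcal G$ such that $B=\{i:\frac M2<\mu(Y_i)\le M\}$ is nonempty:
\begin{enumerate}
\item\label{step-global} Let $r=LM/u$, and let $w_{ij}=\mu(Y_i\cap Y_j)$ for $i,j\in B$. Store the \emph{table record} $(B,w,r)$ and the \emph{Gram record} $(B,w)$. Run $SCAN(w_i)$ on every row $w_i$ of $w$.
\item\label{step-local} For every $\eta\in\mathcal G$, repeat the following $L^2$ times:
\begin{enumerate}
\item For each $i\in B$, sample $T_i\subseteq B$ by including each $j$ with probability $\eta w_{ij}/M$. All choices are independent. Let $Z_i=Y_i\setminus X(T_i)$.
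\item For $i,j\in B$, let $Q_{ij}=\mu(Z_i\cap Z_j)$ and $w'_{ij}=\mu(Z_i\cap Y_j)$. Store the Gram record $(B,Q)$. Run $SCAN(w'_i)$ on every row $w'_i$ of $w'$.
\end{enumerate}
\end{enumerate}
All these weights are computed by (\ref{eq-pairs}), applied to the bundles $T$, $T\cup T_i$ and $T\cup T_i\cup T_j$.

The sketch sets $\tilde v(\emptyset)=0$. For a nonempty bundle $S$, $\tilde v(S)$ is the maximum of $\frac12$ and the following estimates:
\begin{enumerate}
\item For every bundle record $(D,u)$: \ $\frac u{2L}\cdot|S\cap D|$.
\item For every table record $(B,w,r)$ with $S\cap B\neq\emptyset$: \ $\frac1{2r}\sum_{j\in B}\max_{i\in S\cap B}w_{ij}$.
\item For every Gram record $(B,Q)$: \ $\max_{z\in[0,1]^{S\cap B}}\big(2\sum_iz_iQ_{ii}-\sum_{i,j}z_iz_jQ_{ij}\big)$.
\end{enumerate}
Observe that $\tilde v$ is monotone.

\subsubsection*{Analysis}

We begin with the guarantee of $TRIM$.

\begin{claim}\label{claim-trim}
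With probability at least $1-n^{-40}$, $TRIM(C,u)$ returns a bundle $T$, and its final rates $p$ satisfy:
\begin{enumerate}
\item[(i)] $v(T)\le Lu|C|$.
\item[(ii)] $p_i\cdot v(i\mid T)\ge u$ for every $i\in C\setminus T$.
\item[(iii)] The points $x\notin X(T)$ with $p(A_x)>L$ have total weight at most $\delta$.
\end{enumerate}
\end{claim}
\begin{proof}
Consider one attempt. The initial $T$ has expected value at most $u|C|$. A step that doubles $p_i$ has $p_i\le\frac12$, so it raises the expected value by at most $2p_i\cdot v(i\mid T)<2u$. Each rate is doubled at most $10\log n$ times. Hence $\mathbb E[v(T)]\le(1+20\log n)u|C|\le Lu|C|/2$, and all $L$ attempts fail with probability at most $2^{-L}$. Property (ii) is the stopping condition.

For (iii), fix a point $x$. Let $\Phi=0$ if $x\in X(T)$, and let $\Phi=\prod_{i\in A_x\cap C}(1-p_i)^{-1}$ otherwise. Initially $\mathbb E[\Phi]\le1$. In a step for an item $i\in A_x$ with $p_i<\frac12$, $\Phi$ is multiplied by $\frac{1-p_i}{1-2p_i}$ with probability $\frac{1-2p_i}{1-p_i}$, and otherwise becomes $0$. If $p_i=\frac12$ it becomes $0$. Thus $\mathbb E[\Phi]\le1$ also at the end of the attempt. Since $\Phi\ge e^{p(A_x)}$ when $x\notin X(T)$, the point $x$ is counted in (iii) with probability at most $e^{-L}$. By Markov's inequality, the probability that some attempt violates (iii) is at most $Lne^{-L}/\delta$.
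\end{proof}

The bundles of Step \ref{step-local} have a similar property. A point $x$ avoids $X(T_i)$ with probability at most $\exp(-\eta\, w_i(A_x)/M)$. So, again with probability at least $1-n^{-40}$:
\begin{enumerate}
\item[(iv)] The points $x\notin X(T_i)$ with $w_i(A_x)>LM/\eta$ have total weight at most $\delta$.
\end{enumerate}
Call a run \emph{regular} if (i)--(iii) hold in all calls to $TRIM$ and (iv) holds for all sampled $T_i$. There are $\tilde O(n)$ of each, so the run is regular with probability at least $1-n^{-30}$.

Consider a regular run and one of its sets $B$. No item $j\in B$ is in $T$, so (ii) gives $1\ge p_j\ge u/M$. It follows that $r\ge L$, and by (iii),
\begin{equation}\label{eq-size}
|A_x\cap B|\le r\quad\text{for all $x\notin X(T)$ outside a set of weight at most $\delta$.}
\end{equation}

\begin{lemma}\label{lemma-valid}
In a regular run, $\tilde v(S)\le v(S)$ for every bundle $S$.
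\end{lemma}
\begin{proof}
Let $S\ne\emptyset$, so that $v(S)>\frac12$. For a bundle record, let $T$ and $p$ come from the call that produced it. By (ii) and (iii),
\[
u|S\cap D|\le\sum_{i\in S\cap D}p_i\cdot v(i\mid T)\le\sum_{x\in X(S)\setminus X(T)}\mu(x)\,p(A_x)\le Lv(S)+n\delta\le2Lv(S).
\]
For a table record, (\ref{eq-size}) gives
\[
\sum_{j\in B}\max_{i\in S\cap B}w_{ij}\le\sum_{j\in B}\mu(Y_j\cap X(S))=\sum_{x\in X(S)\setminus X(T)}\mu(x)|A_x\cap B|\le rv(S)+n\delta\le2rv(S).
\]
In a Gram record, $Q_{ij}=\mu(U_i\cap U_j)$ for some sets $U_i\subseteq X_i$. Let $g(x)$ be the sum of $z_i$ over the items $i\in S\cap B$ with $x\in U_i$. The estimate equals $\sum_x\mu(x)(2g(x)-g(x)^2)$. This is at most $v(S)$, since $2g-g^2\le1$ and $g$ vanishes outside $X(S)$.
\end{proof}

We turn to the lower bound on $\tilde v$. Fix an irredundant bundle $R$, and write
\[
k=|R|,\qquad m=m(R),\qquad V=\tilde v(R).
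\]
Note that $\frac1{nL}\le m\le1$ and $V\ge\frac12$. Our goal is to prove that $km\lesssim n^{3/10}V$. The next two claims describe what the bundle records and the Gram records provide.

\begin{claim}\label{claim-scan}
In a regular run, every scanned vector $w$ with $\|w\|_2\ge m/4$ satisfies $w(R)\lesssim\sqrt{V/m}\cdot\|w\|_2$.
\end{claim}
\begin{proof}
Fix $\tau\in\mathcal G$. Let $C=\{j:w_j\ge\tau\}$ and $b_\tau=|R\cap C|$, and suppose that $b_\tau\ge1$. The number $\frac{mb_\tau}{2L|C|}$ lies in $[n^{-3},1]$. Let $u$ be the largest element of $\mathcal G$ that does not exceed it, and let $T=TRIM(C,u)$ be the bundle computed by $SCAN$. Private points of different items are distinct, so $m|R\cap T|\le v(T)\le mb_\tau/2$. Hence at least $b_\tau/2$ items of $R$ are in $C\setminus T$, and
\[
V\ge\frac{u\,b_\tau}{4L}\ge\frac{m\,b_\tau^2}{16L^2|C|}.
\]
As $\tau\sqrt{|C|}\le\|w\|_2$, we get $\tau b_\tau\le4L\sqrt{V/m}\,\|w\|_2$. Therefore
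\[
w(R)\le2n^{-9}+2\sum_{\tau\in\mathcal G}\tau b_\tau\le2n^{-9}+8L^2\sqrt{V/m}\,\|w\|_2.
\]
The first term is smaller than the second because $\|w\|_2\ge m/4$.
\end{proof}

The second claim is de Caen's inequality \cite{dC97}, stated in terms of our estimate.

\begin{claim}\label{claim-gram}
Let $(B,Q)$ be a Gram record, and let $R'\subseteq R\cap B$ satisfy $Q_{ii}>0$ for all $i\in R'$. Then $V\ge\sum_{i\in R'}Q_{ii}^2/Q_i(R')$, where $Q_i$ is the $i$'th row of $Q$.
\end{claim}
\begin{proof}
Take $z_i=Q_{ii}/Q_i(R')\le1$ on $R'$, and $z_i=0$ elsewhere. The matrix $Q$ is symmetric and nonnegative, and $z_iz_j\le(z_i^2+z_j^2)/2$. Thus $\sum_{i,j}z_iz_jQ_{ij}\le\sum_iz_i^2Q_i(R')=\sum_iz_iQ_{ii}$, and the estimate is at least $\sum_iz_iQ_{ii}$.
\end{proof}

We now select the iteration of the algorithm that serves $R$. Let $u$ be the largest element of $\mathcal G$ with $u\le\frac{km}{4Ln}$. Since $\frac1L\le km\le n$, it exists and exceeds $\frac{km}{8Ln}$. By (i), the corresponding bundle $T$ has $v(T)\le km/4$. For $i\in R$, let $P_i\subseteq Y_i$ be the set of private points of $i$ in $R$ that are not in $X(T)$. At most $k/2$ items lose private weight more than $m/2$, so at least $k/2$ items have $\mu(P_i)\ge m/2$. Each of them belongs to one of at most $L$ sets $B$. Choose $M$ for which
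\[
R_1=\{i\in R\cap B:\mu(P_i)\ge m/2\}
\]
has at least $\frac k{2L}$ items, and let $\lambda=M/m$. In this iteration,
\begin{equation}\label{eq-r}
r=\frac{LM}u\lesssim\frac{n\lambda}k.
\end{equation}
The next two lemmas analyze its two steps.

\begin{lemma}\label{lemma-first}
In a regular run, $V^3\gtrsim(km)^3\cdot\frac\lambda n$.
\end{lemma}
\begin{proof}
Let $i\in R_1$. Every entry of $w_i$ is at most $M$. By (\ref{eq-size}), the sum of the entries is $\sum_{x\in Y_i}\mu(x)|A_x\cap B|\le rM+n\delta\le2rM$. Hence $\|w_i\|_2^2\le2rM^2$. Also $\|w_i\|_2\ge w_{ii}\ge m/2$, so Claim \ref{claim-scan} gives $w_i(R)\lesssim M\sqrt{rV/m}$. Apply Claim \ref{claim-gram} to the record $(B,w)$ and the set $R_1$. As $w_{ii}>M/2$,
\[
V\gtrsim\frac{kM^2}{M\sqrt{rV/m}}.
\]
That is, $V^3\gtrsim k^2m^3\lambda^2/r$. The lemma follows from (\ref{eq-r}).
\end{proof}

\begin{lemma}\label{lemma-second}
With probability at least $1-n^{-2}$, the run is regular and every irredundant bundle $R$ satisfies $V^4\gtrsim(km)^4\cdot\frac1{n\lambda^2}$.
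\end{lemma}
\begin{proof}
Condition on the outcomes of the calls $TRIM(N,u)$ in the outer loop, and assume that they satisfy (i)--(iii). For each $R$, this fixes $u$, $M$, $R_1$ and the sets $P_i$. The bundles $T_i$ are still random.

We first choose $\eta$. For $i\in R_1$, let
\[
\ell_i=\frac1M\sum_{j\in B}w_{ij}\cdot\mu(P_i\cap Y_j).
\]
By a union bound, $\mathbb E[\mu(P_i\cap X(T_i))]\le\eta\ell_i$. The sets $P_i$ are disjoint, so $\sum_{i\in R_1}\mu(P_i\cap Y_j)\le M$ for every $j\in B$. Using the estimate of the table record,
\begin{equation}\label{eq-loss}
\sum_{i\in R_1}\ell_i\le\sum_{j\in B}\max_{i\in R_1}w_{ij}\le2rV.
\end{equation}
Let $\ell$ be twice the average of $\ell_i$ over $R_1$, and let $R_2=\{i\in R_1:\ell_i\le\ell\}$. Then $|R_2|\ge\frac k{4L}$. We have $\ell_i\le n$, and the term $j=i$ shows that $\ell_i\ge m/4$. Thus $\frac m{8\ell}\in[n^{-3},1]$. Let $\eta$ be the largest element of $\mathcal G$ with $\eta\le\frac m{8\ell}$. Neither $\eta$ nor $R_2$ depends on the bundles $T_i$. By (\ref{eq-loss}) and (\ref{eq-r}),
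\begin{equation}\label{eq-eta}
\eta\ge\frac m{16\ell}\gtrsim\frac{km}{rV}\gtrsim\frac{k^2m}{n\lambda V}.
\end{equation}

Next we show that many items survive the sampling. In one repetition with this $\eta$, let $R_3=\{i\in R_2:\mu(Z_i)\ge m/4\}$. An item of $R_2$ has $\mu(P_i)\ge m/2$ and loses at most $m/8$ of this weight in expectation. So it is in $R_3$ with probability at least $\frac12$, independently of the other items. By Hoeffding's inequality, $|R_3|<|R_2|/4$ with probability at most $e^{-|R_2|/8}$. The probability that this happens in all $L^2$ repetitions is at most $e^{-kL/32}\le n^{-4k}$. There are at most $n^k$ bundles of size $k$. Hence, with probability at least $1-2n^{-3}$, every irredundant $R$ has a repetition with $|R_3|\ge\frac k{16L}$. With probability at least $1-n^{-2}$, the run is also regular.

Fix such a repetition. Let $i\in R_3$ and $a_i=\mu(Z_i)=Q_{ii}=w'_{ii}\ge m/4$. From $w'_{ij}\le w_{ij}$ and (iv),
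\[
\|w'_i\|_2^2\le\sum_{j\in B}w_{ij}w'_{ij}=\sum_{x\in Z_i}\mu(x)\,w_i(A_x)\le\frac{a_iLM}\eta+n\delta\le\frac{2a_iLM}\eta.
\]
Since $Q_{ij}\le w'_{ij}$, Claim \ref{claim-scan} gives $Q_i(R)\lesssim\sqrt{a_i\lambda V/\eta}$. By Claim \ref{claim-gram},
\[
V\gtrsim\sum_{i\in R_3}\frac{a_i^{3/2}}{\sqrt{\lambda V/\eta}}\gtrsim\frac{km^{3/2}}{\sqrt{\lambda V/\eta}}.
\]
That is, $V^3\gtrsim k^2m^3\eta/\lambda$. Substituting (\ref{eq-eta}) proves the lemma.
\end{proof}

\subsubsection*{Applications}

We can now derive the first part of Theorem \ref{thm-main}.

\begin{corollary}\label{cor-main}
With probability at least $1-\frac1n$, an $\tilde O(n^{3/10})$-sketch of any coverage function can be found in polynomial time with $\tilde O(n^3)$ value queries. The sketch has size $\tilde O(n^2)$ and can be evaluated in polynomial time.
\end{corollary}
\begin{proof}
Suppose first that $v$ is flat and that the event of Lemma \ref{lemma-second} occurs. Given $S\ne\emptyset$, take $R\subseteq S$ from Claim \ref{claim-core}. Lemmas \ref{lemma-first} and \ref{lemma-second} hold with the same $\lambda$, so
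\[
V^{10}=(V^3)^2\cdot V^4\gtrsim\frac{(km)^6\lambda^2}{n^2}\cdot\frac{(km)^4}{n\lambda^2}=\frac{(km)^{10}}{n^3}.
\]
Together with Lemma \ref{lemma-valid}, this gives $v(S)\ge\tilde v(S)\ge V\gtrsim v(S)/n^{3/10}$.

Suppose that the flat valuation has $n'$ items. The algorithm computes $L^{O(1)}$ matrices and calls $TRIM$ at most $n'L^{O(1)}$ times. In each attempt $T$ changes at most $n'$ times, and we recompute the marginal values after each change. So there are $(n')^3L^{O(1)}$ queries, and the records consist of $(n')^2L^{O(1)}$ numbers.

Each number needs only $O(\log n)$ bits. Indeed, round every stored matrix entry down to a multiple of $\delta$. In the quadratic term of a Gram estimate, add $n\delta I$ to the rounded matrix, so that it dominates the original positive semidefinite matrix. No estimate increases, and none decreases by more than $O(n^2\delta)$, which is negligible since $\tilde v(S)\ge\frac12$. A Gram estimate is then a convex quadratic program, and is computable in polynomial time \cite{KTK79}. The other estimates are explicit.

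For a general $v$, run the algorithm on each of the at most $n$ classes of Lemma \ref{lemma-flat}, and store the scale of each class.
\end{proof}

\begin{corollary}
After $\tilde O(n^3)$ value queries, a coverage function can be minimized or maximized to within a factor of $\tilde O(n^{3/10})$ over any family of feasible bundles, with no further queries (but possibly in exponential time).
\end{corollary}
\begin{proof}
Return a feasible bundle that optimizes the sketch of Corollary \ref{cor-main}.
\end{proof}

For monotone submodular functions, in contrast, polynomially many queries cannot beat $\Omega(\sqrt{n/\log n})$ even for minimization subject to a lower bound on the cardinality \cite{SF11}.

\appendix

\section{Hardness of Sketching Coverage Functions}

We use the following special case of the Dense versus Random conjecture for hypergraphs of Chlamt\'a\v{c}, Dinitz and Makarychev \cite{CDM17}. The dense part has a smaller log-density than the random hypergraph, and its number of edges is below the square root of the total. See \cite{DMW23} for evidence against low-degree tests in this regime.

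\begin{conjecture}\label{conj}
Fix an integer $d\ge4$ and $0<\epsilon<\frac12$. No randomized polynomial time algorithm distinguishes, with probability $1-o(1)$, between the following $d$-uniform hypergraphs on $h$ vertices:
\begin{itemize}
\item \textbf{Random:} each possible edge is present independently with probability $h^{3-d}$.
\item \textbf{Dense:} the hypergraph is arbitrary, except that some set of at most $\sqrt h$ vertices contains at least $h^{3/2-\epsilon}$ edges.
\end{itemize}
\end{conjecture}

\begin{proposition}\label{prop-hard}
Assume Conjecture \ref{conj}, and fix $0<\epsilon<\frac16$. No randomized polynomial time algorithm finds an $n^{1/6-\epsilon}$-sketch of every coverage function from value queries with probability $\frac23$. This holds even when all values are $O(n)$-bit numbers and are reported exactly.
\end{proposition}

The items will be the edges of the hypergraph. We build two coverage functions that are nearly equal on small bundles and far apart on large ones. We then add a mask that covers almost the whole universe whenever a bundle touches many vertices. A query that tells the two functions apart must therefore consist of many edges on few vertices. Finally, we add noise to hide the tiny differences that remain on all other queries.

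Let $d=\lceil4/\epsilon\rceil$, let $N$ be the set of edges, and let $n=|N|$. We may assume that $h\le n\le h^3$. Indeed, a dense instance has more than $h$ edges, and a random one has at most $h^3$ with probability $1-o(1)$. Set
\[
k=\lceil h^{3/2-\epsilon}\rceil,\qquad t=\lceil\log^5n\rceil,\qquad\theta=\frac{t^2h}k=o(1).
\]
A \emph{hitting function} is a function of the form $g(S)=\Pr[A\cap S\ne\emptyset]$ for a random set $A\subseteq N$. It is a coverage function whose points are the outcomes of $A$.

Coverage functions that agree on small bundles appear in \cite{LN90,BRS17}. Our version interpolates at the squares, as does the dual polynomial of \cite{S08}.

\begin{claim}\label{claim-match}
There are efficiently computable hitting functions $g_0,g_1$ such that $g_1(S)\le2\theta$ for all $S$, $g_0(S)\ge0.3$ when $|S|\ge k$, and $|g_0(S)-g_1(S)|\le2^{-t}$ when $|S|\le h$.
\end{claim}
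\begin{proof}
Lagrange interpolation at $0,1,4,\ldots,t^2$ gives $\theta^a=\sum_{j=1}^tc_j(j^2)^a$ for $1\le a\le t$, where
\[
|c_j|=\prod_{\substack{0\le l\le t\\ l\ne j}}\frac{|\theta-l^2|}{|j^2-l^2|}\le\frac{\theta\,(t!)^2/j^2}{(t-j)!\,(t+j)!/2}\le\frac{2\theta}{j^2}.
\]
Hence $\sum_j|c_j|\le4\theta$. Let $f_\xi(S)=1-(1-\xi)^{|S|}$, which is the hitting function of a set that contains each item independently with probability $\xi$. With $\xi_j=\frac{j^2}{t^2h}$, define
\[
g_0=\frac12f_{1/k}+\frac12\sum_{j:c_j<0}|c_j|f_{\xi_j},\qquad g_1=\frac12\sum_{j:c_j>0}c_jf_{\xi_j}.
\]
All the coefficients together sum to at most $1$. So both are hitting functions, with the remaining probability placed on $A=\emptyset$. The first two properties are immediate. For the third, expand each $f_\xi(S)$ in powers of $\xi$. Since $\frac1k=\frac\theta{t^2h}$, the powers $1,\ldots,t$ cancel in $g_0-g_1$. Every $\xi$ used is at most $\frac1h$, so for $|S|\le h$ the higher powers contribute at most $\sum_{a>t}1/a!\le2^{-t}$.
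\end{proof}

Let $\gamma(S)$ be the fraction of the vertices that the edges in $S$ touch. Let $s=\lceil th^\epsilon\rceil$, and for $b\in\{0,1\}$ define
\[
v_b(S)=1-(1-\gamma(S))^{s}\cdot(1-g_b(S)).
\]
This is a hitting function: draw $s$ independent uniform vertices, and add all the edges that contain one of them to the random set of $g_b$. Call $S$ \emph{revealing} if $|S|>h$ and $\gamma(S)\le h^{-\epsilon}$. By Claim \ref{claim-match} and the bound $(1-h^{-\epsilon})^s\le e^{-t}$,
\begin{equation}\label{eq-close}
|v_0(S)-v_1(S)|\le2^{-t}\quad\text{whenever $S$ is not revealing.}
\end{equation}

We now define the noise. Let $D=\lceil\log^3n\rceil$, let $\mathcal A$ be the family of nonempty sets of at most $D$ items, and let $\beta=(n+1)^{-D-1}$. For independent standard Gaussians $G_A$, let
\[
\zeta(S)=\beta\sum_{A\in\mathcal A:\,A\cap S\ne\emptyset}\Big(1+\frac{G_A}n\Big).
\]

\begin{claim}\label{claim-noise}
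Let $q=poly(n)$, and let $S_1,\ldots,S_q$ be distinct nonempty bundles. Every eigenvalue of the covariance matrix of $\zeta(S_1),\ldots,\zeta(S_q)$ is at least $2^{-O(\log^4n)}$.
\end{claim}
\begin{proof}
Let $y\in\mathbb R^q$ be a unit vector, and assume by symmetry that $|y_1|\ge q^{-1/2}$. Let $e_A=\sum_{a:A\cap S_a\ne\emptyset}y_a$. The variance of $\sum_ay_a\zeta(S_a)$ is $(\beta/n)^2\sum_{A\in\mathcal A}e_A^2$, so it is enough to find one large $e_A$.

We use the standard isolating polynomial \cite{VV86,T93}. Pick $l$ uniformly from $\{1,\ldots,\lceil\log n\rceil+1\}$, and let $J$ contain each item independently with probability $2^{-l}$. Then $J$ meets any fixed nonempty set in exactly one item with probability $\Omega(1/\log n)$. By a union bound there are sets $J_1,\ldots,J_D$ such that, for each $S\in\{\emptyset,S_2,\ldots,S_q\}$, one of them meets $S\triangle S_1$ in exactly one item. Thus
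\[
P(S)=\prod_{a=1}^D\big(1-|J_a\cap(S\triangle S_1)|\big)
\]
equals $1$ at $S_1$ and vanishes at $\emptyset,S_2,\ldots,S_q$. Expanding in the variables $\mathbf 1[i\notin S]$ gives $P(S)=\sum_{|A|\le D}\hat P_A\cdot\mathbf 1[A\cap S=\emptyset]$ with $\sum_A|\hat P_A|\le(2n+1)^D$. Since $\sum_A\hat P_A=P(\emptyset)=0$, we also have $P(S)=-\sum_{A\in\mathcal A}\hat P_A\cdot\mathbf 1[A\cap S\ne\emptyset]$. Therefore
\[
y_1=\sum_ay_aP(S_a)=-\sum_{A\in\mathcal A}\hat P_Ae_A,
\]
and some $A\in\mathcal A$ has $|e_A|\ge q^{-1/2}(2n+1)^{-D}$.
\end{proof}

\begin{proof}(of Proposition \ref{prop-hard})
Let $\hat v_b(S)$ be $v_b(S)+\zeta(S)+4^{-n}(2^n-2^{n-|S|})$, rounded down to a multiple of $8^{-n}$. With probability $1-o(1)$, all $|G_A|$ are at most $n$. In that case $\zeta$ is a coverage function that is bounded by $2/n$, and we claim that $\hat v_b$ is a coverage function too. By M\"obius inversion, every $f$ with $f(\emptyset)=0$ can be written uniquely as $f(S)=\sum_{A:A\cap S\ne\emptyset}W_A$, where
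\[
W_A=-\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}f(N\setminus A')\qquad(A\ne\emptyset).
\]
It is a coverage function exactly when all $W_A\ge0$. The third term of $\hat v_b$ adds $4^{-n}$ to every $W_A$, and the rounding changes $W_A$ by at most $2^n\cdot8^{-n}$. This proves the claim.

Suppose that a sketching algorithm as in the proposition exists. We may assume that it stops within its polynomial time bound on every oracle, and that its queries are distinct and nonempty. Our distinguisher runs it on $\hat v_0$, and answers ``dense'' as soon as it asks a revealing query. If this never happens, the distinguisher answers ``random''.

The distinguisher takes polynomial time. The means and covariances of $\zeta$ are explicit sums of binomial coefficients, so each value can be drawn from its Gaussian distribution conditioned on the earlier ones. By Claim \ref{claim-noise}, polynomial precision reproduces the rounded answers up to statistical distance $o(1)$.

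In the random case, with probability $1-o(1)$ no bundle is revealing. Indeed, a fixed set of at most $h^{1-\epsilon}$ vertices contains at most $h^{3-d\epsilon}\le\frac1h$ edges in expectation. So it contains more than $h$ edges with probability at most $h^{-h}$, and there are at most $2^h$ such sets.

In the dense case, let $R$ be a set of $k$ edges on at most $\sqrt h$ vertices. With probability $1-o(1)$,
\[
\hat v_0(R)\ge0.3,\qquad\hat v_1(R)\le\frac s{\sqrt h}+2\theta+\frac3n=O\big(t^2h^{\epsilon-1/2}\big).
\]
The ratio between these values exceeds $h^{1/2-3\epsilon}\ge n^{1/6-\epsilon}$, so there is a fixed threshold for $\tilde v(R)$ that separates the correct sketches of $\hat v_0$ from those of $\hat v_1$. Hence the outputs of the algorithm on the two functions are at statistical distance at least $\frac13-o(1)$.

Now fix the coins of the algorithm, and stop it when it first asks a revealing query, before that query is answered. We compare the two stopped transcripts, including the unrounded answers. Given the earlier answers, the next answer is Gaussian, and its variance does not depend on $b$. Along any sequence of $q$ answered queries, the Kullback--Leibler divergences of these conditional distributions add up to $\frac12\Delta^TK^{-1}\Delta$. Here $K$ is the covariance matrix of the noise on these queries, and $\Delta$ lists the values of $v_0-v_1$ on them. By (\ref{eq-close}) and Claim \ref{claim-noise}, this sum is at most $q\cdot4^{-t}\cdot2^{O(\log^4n)}=o(1)$. The chain rule and Pinsker's inequality show that the stopped transcripts are at statistical distance $o(1)$.

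If no revealing query is asked, then the coins and the stopped transcript determine the output. It follows that on $\hat v_0$ the algorithm asks a revealing query with probability at least $\frac13-o(1)$. Repeating the test $\lceil\log n\rceil$ times with fresh randomness detects the dense case with probability $1-o(1)$, contradicting Conjecture \ref{conj}.
\end{proof}

\end{document}
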